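\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\wC}{\widetilde{C}}

\begin{document}

\title{Branch groups that are not invariably generated}
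\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E08, 20F05; Secondary 20E26, 20E28, 20E45, 20F50}
\keywords{Branch groups, invariable generation, conjugate-dense subgroups,
periodic groups, amenability}

\begin{abstract}
We prove that a finitely generated branch group need not be invariably generated,
settling a question which had been answered only for weakly branch groups. Every
finitely generated periodic branch group is dense in a finitely generated branch
group with a proper subgroup meeting all conjugacy classes. Starting from the first
Grigorchuk group, we obtain a just infinite example on the binary tree. We also
embed every finitely generated residually finite group in a finitely generated
branch group which is the union of the conjugates of a finitely generated proper
subgroup. The embedding preserves periodicity and amenability. In particular, there
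are continuum many examples which are at once periodic, amenable and just infinite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A subset $S$ of a group $G$ \emph{invariably generates} $G$ if, however each
element of $S$ is replaced by a conjugate, the resulting set generates $G$. The
group is \emph{invariably generated} if it has such a subset. Call a subgroup
$H\le G$ \emph{conjugate-dense} if it meets every conjugacy class, that is, if
$G=\bigcup_{g\in G}H^g$. Then $G$ is invariably generated exactly when it has no
proper conjugate-dense subgroup. Equivalently, in every transitive action of $G$ on
at least two points, some element has no fixed point.

Finite groups are invariably generated by a theorem of Jordan. Wiegold
\cite{Wie76} showed that the property passes to extensions, so that it holds for
virtually soluble groups, and that it fails for non-abelian free groups. Its study
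for infinite groups was taken up again by Kantor, Lubotzky and Shalev \cite{KLS15}.
It fails for all non-elementary hyperbolic groups \cite{Gel15} and for Thompson's
groups $T$ and $V$, whereas it holds for Thompson's group $F$ \cite{GGJ17}.

Cox and Thillaisundaram \cite{CT25} proved invariable generation for several
classical families of branch groups, among them the periodic Grigorchuk groups. The
question arising from their work is whether every finitely generated branch group,
or even every finitely generated weakly branch group, is invariably generated.
Petschick \cite{Pet26} recently answered the weakly branch part in the negative, by
constructing weakly branch groups with non-abelian free quotients. This method
cannot apply to a finitely generated branch group, all of whose proper quotients are
virtually abelian. In such a group, a proper conjugate-dense subgroup has to lie in
a maximal subgroup of infinite index. The first Grigorchuk group has no such maximal
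subgroup \cite{Per00}. Other finitely generated branch groups do have them
\cite{Bon10,FG18}, but their existence is only a necessary condition.

We answer the remaining part of the question, again in the negative. In the
statements, $T$ is a locally finite rooted tree and $\cl\Lambda$ is the closure of
$\Lambda\le\Aut(T)$ in the topology of pointwise convergence. A group is
\emph{periodic} if its elements have finite order, and \emph{just infinite} if it is
infinite and its proper quotients are finite. The remaining terminology is explained
in Section~\ref{sec:prelim}.

\begin{thmx}\label{thm:A}
Let $\Lambda\le\Aut(T)$ be a finitely generated periodic branch group. Then there is
a finitely generated branch group $G$, with $\Lambda\le G\le\cl\Lambda$, which is
not invariably generated. If $\Lambda$ is a $p$-group, then $G$ can be chosen just
infinite.
\end{thmx}

Taking for $\Lambda$ the first Grigorchuk group, we get a just infinite
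counterexample on the binary tree. It induces the same permutation group as
$\Lambda$ on every level, although $\Lambda$ is invariably generated.

The groups that we construct for Theorem~\ref{thm:A} are not periodic, and we make
no claim on the number of generators of their conjugate-dense subgroups. On trees of
unbounded degree we obtain more.

\begin{thmx}\label{thm:B}
Every finitely generated residually finite group $R$ embeds in a finitely generated
branch group $G$ which has a finitely generated proper subgroup $H$ with
\[
 G=\bigcup_{g\in G}H^g .
\]
Here $H$ is also a branch group. Moreover, $G$ is periodic if $R$ is periodic,
amenable if $R$ is amenable, and just infinite if $R/R'$ is finite.
\end{thmx}

\begin{corollary}\label{cor:main}
There are continuum many pairwise non-isomorphic finitely generated branch groups
which are periodic, amenable and just infinite, and each of which is the union of
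the conjugates of a finitely generated proper subgroup.
\end{corollary}

Both theorems are applications of a transfer principle. Roughly speaking, a finitely
generated group $B$ is \emph{approximable in $\Lambda$} if every rigid stabiliser of
$\Lambda$ contains tuples satisfying the same short relations as the generators of
$B$, and no others (Definition~\ref{def:approx}).

\begin{thmx}\label{thm:C}
Let $\Lambda\le\Aut(T)$ be a finitely generated periodic branch group. Let $B$ be a
finitely generated group which is approximable in $\Lambda$, and let $C<B$ be a
proper conjugate-dense subgroup. Then there are branch groups
$\Lambda\le H<G\le\cl\Lambda$ such that $G$ is finitely generated and $H$ is a
proper conjugate-dense subgroup of $G$. In addition:
\begin{enumerate}
\item if $C$ is finitely generated, then so is $H$;
\item if $B$ is periodic, then so is $G$;
\item if $\Lambda$ and $B$ are amenable, then so is $G$;
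\item if $B/B'$ is finite, then $G$ is just infinite.
\end{enumerate}
\end{thmx}

The proof runs as follows. We fix a ray $\xi$ of the tree, and for each generator of
$B$ we adjoin to $\Lambda$ an infinite product of elements supported on subtrees
which hang off $\xi$. The truncations of these products belong to $\Lambda$, while
their tails reproduce $B$ near $\xi$. If the subtrees are sparse enough, any given
finite computation in $G$ can be carried out in a permutational wreath product over
the orbit of $\xi$. Since $\Lambda$ is periodic, every element of that wreath
product can be conjugated so that its coordinates lie over $C$. This makes $H$
conjugate-dense, and the behaviour near $\xi$ shows that $H$ is proper.

Several ingredients come from earlier work. Infinite products along a ray are the
usual directed automorphisms \cite{BGS03}; they were used to produce dense subgroups
by Bondarenko \cite{Bon10} and to embed residually finite groups in branch groups by
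Kionke and Schesler \cite{KS24}. Choosing supports sparsely, so that a limit group
inherits properties of its approximations, is a technique of Bartholdi and Erschler
\cite{BE14}, and goes back in spirit to Grigorchuk \cite{Gri84}. The role of finite
orbits for invariable generation of wreath products was identified by Cox
\cite{Cox21}.

Section~\ref{sec:prelim} contains the preliminaries. We prove Theorem~\ref{thm:C} in
Section~\ref{sec:transfer}, and deduce Theorems~\ref{thm:A} and~\ref{thm:B} in
Sections~\ref{sec:periodic} and~\ref{sec:fg}. Section~\ref{sec:further} proves
Corollary~\ref{cor:main} and gives an application to permutation groups, and
Section~\ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prelim}

Groups act on the right, with $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. A general
reference for branch groups is \cite{BGS03}.

\subsection{Rigid stabilisers}
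Throughout, $T$ is a rooted tree in which the number of children of a vertex is
finite, at least two, and depends only on its level. We write $T_v$ for the subtree
rooted at $v$. An automorphism is \emph{supported in $T_v$} if it fixes all vertices
outside $T_v$. Automorphisms supported in disjoint subtrees commute. If the subtrees
$T_{v_1},T_{v_2},\ldots$ are pairwise disjoint and $g_j$ is supported in $T_{v_j}$,
then $\prod_j g_j$ denotes the automorphism which acts as $g_j$ on $T_{v_j}$ and
trivially elsewhere. It is the limit of its partial products.

For $G\le\Aut(T)$, the \emph{rigid stabiliser} $\rist_G(v)$ consists of the elements
of $G$ supported in $T_v$. The direct product $\Rist_G(n)$ of the rigid stabilisers
of the vertices of level $n$ is normal in $G$. Suppose that $G$ is transitive on
every level, so that the factors of this product are conjugate. Then $G$ is
\emph{weakly branch} if every $\Rist_G(n)$ is non-trivial, and \emph{branch} if
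every $\Rist_G(n)$ has finite index. Branch groups are weakly branch. We shall use
the following three results.

\begin{lemma}[{\cite[proof of Theorem~4]{Gri00}}]\label{lem:grig}
Every non-trivial normal subgroup of a branch group $G$ contains $\Rist_G(n)'$ for
some $n$.
\end{lemma}

\begin{theorem}[Ab\'ert \cite{Abe05}]\label{thm:abert}
A weakly branch group satisfies no non-trivial group law.
\end{theorem}

\begin{theorem}[Kionke--Schesler \cite{KS24}]\label{thm:KS}
Every finitely generated residually finite group $D$ embeds in a finitely generated
branch group which is periodic if $D$ is periodic, and amenable if $D$ is amenable.
\end{theorem}

\subsection{Regular points}
The boundary $\partial T$ is the compact space of infinite rays starting at the
root. For $\omega\in\partial T$, let $\omega_m$ be the vertex of level $m$ on
$\omega$. A point $\xi\in\partial T$ is \emph{regular} for $\Lambda\le\Aut(T)$ if
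every element of $\Lambda$ fixing $\xi$ acts trivially on $T_{\xi_m}$ for some $m$.

\begin{lemma}\label{lem:regular}
Every countable group $\Lambda\le\Aut(T)$ has a regular point.
\end{lemma}

\begin{proof}
The fixed set in $\partial T$ of an element of $\Lambda$ is closed, so its
topological boundary is nowhere dense. By Baire's theorem some point avoids all
these boundaries, and such a point is regular.
\end{proof}

\subsection{Wreath products}
Let $\Lambda$ act on a set $\Omega$ and let $F$ be a group. We write $F^{(\Omega)}$
for the group of finitely supported functions $\Omega\to F$, and $\delta_\omega(w)$
for the function with value $w$ at $\omega$ and value $1$ elsewhere. The wreath
product $F\wr_\Omega\Lambda=F^{(\Omega)}\rtimes\Lambda$ is defined by
$\delta_\omega(w)^\lambda=\delta_{\omega\lambda}(w)$. The next lemma is the standard
reduction along cycles; compare \cite{Cox21}.

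\begin{lemma}\label{lem:wreath}
If $\Lambda$ is periodic and $\wC\le F$ is conjugate-dense, then
$\wC\wr_\Omega\Lambda$ is conjugate-dense in $F\wr_\Omega\Lambda$.
\end{lemma}

\begin{proof}
For $f,q\in F^{(\Omega)}$ and $\lambda\in\Lambda$ we have
$(f\lambda)^q=f'\lambda$, where
\[
 f'(\omega)=q(\omega)^{-1}f(\omega)\,q(\omega\lambda).
\]
The support of $f$ meets finitely many cycles of $\lambda$, and these are finite.
Put $q=1$ outside them. On such a cycle, of length $\ell$ and containing $\omega$,
put
\[
 p_i=f(\omega)f(\omega\lambda)\cdots f(\omega\lambda^{i-1})\qquad(0\le i\le\ell),
\]
choose $y\in F$ with $p_\ell^{\,y}\in\wC$, and set $q(\omega\lambda^i)=p_i^{-1}y$
for $0\le i<\ell$. Then $f'(\omega\lambda^i)=1$ for $i<\ell-1$, and
$f'(\omega\lambda^{\ell-1})=p_\ell^{\,y}$. Hence $f'$ takes its values in $\wC$.
\end{proof}

\subsection{Approximation}
\begin{definition}\label{def:approx}
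A finitely generated group $B$ is \emph{approximable in} $\Lambda\le\Aut(T)$ if
there is an epimorphism $\pi\colon F\to B$, with $F$ free of finite rank, with the
following property. For every vertex $v$ and every finite set $E\subseteq F$ there
is a homomorphism $\alpha\colon F\to\rist_\Lambda(v)$ such that
\begin{equation}\label{eq:approx}
 E\cap\ker\alpha=E\cap\ker\pi .
\end{equation}
\end{definition}

\section{Proof of Theorem C}\label{sec:transfer}

Let $\Lambda$, $B$ and $C$ be as in Theorem~\ref{thm:C}, and let $\pi\colon F\to B$
be as in Definition~\ref{def:approx}. The subgroup $\wC=\pi^{-1}(C)$ is proper and
conjugate-dense in $F$. We work with the free product $\Phi=\Lambda*F$, of which $G$
will be a quotient.

Fix a regular point $\xi$ for $\Lambda$, and let $\Omega$ be its $\Lambda$-orbit.
For $\omega\in\Omega$ choose $t_\omega\in\Lambda$ with $\xi t_\omega=\omega$, taking
$t_\xi=1$. For $n\ge0$ let $u_n$ be a child of $\xi_n$ other than $\xi_{n+1}$. The
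subtrees $T_{u_n}$ are pairwise disjoint and do not meet the ray $\xi$. Moreover,
$T_{u_n}$ is contained in $T_{\xi_m}$ if $n\ge m$, and disjoint from it if $n<m$.

\subsection{Comparison with a wreath product}
Let $\theta\colon F\to\Lambda$ be a homomorphism whose image acts trivially on
$T_{\xi_n}$, for some $n$. We attach to it three homomorphisms defined on $\Phi$,
each of which is the identity on $\Lambda$.

The first is the extension $\theta\colon\Phi\to\Lambda$. The second is
\[
 \Theta\colon\Phi\to F\wr_\Omega\Lambda,\qquad
 \Theta(w)=\delta_\xi(w)\,\theta(w)\quad(w\in F).
\]
It is well defined because $\theta(F)$ fixes $\xi$ and therefore commutes with
$\delta_\xi(F)$. It is onto because its image contains $\Lambda$ and
$\delta_\xi(F)$. For $\varphi\in\Phi$ we have
$\Theta(\varphi)=f_\varphi\,\theta(\varphi)$ with $f_\varphi\in F^{(\Omega)}$.

The third depends on an integer $m\ge n$ and on a homomorphism
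$\beta\colon F\to\Aut(T)$ whose image is supported in $T_{\xi_m}$. Since $\beta(F)$
commutes with $\theta(F)$, we can define
\[
 \theta_\beta\colon\Phi\to\Aut(T),\qquad
 \theta_\beta(w)=\beta(w)\,\theta(w)\quad(w\in F).
\]
The point of the following lemma is that its threshold does not depend on $\beta$.

\begin{lemma}\label{lem:compare}
For every $\varphi\in\Phi$ there are a finite set $Z\subseteq\Omega$, containing
$\xi$ and the support of $f_\varphi$, and an integer $m(\theta,\varphi)\ge n$ with
the following property. If $m\ge m(\theta,\varphi)$, then the vertices $\omega_m$,
$\omega\in Z$, are distinct, and for every homomorphism $\beta\colon F\to\Aut(T)$
with image supported in $T_{\xi_m}$ we have
\[
 \theta_\beta(\varphi)
 =\Bigl(\prod_{\omega\in Z}\beta\bigl(f_\varphi(\omega)\bigr)^{t_\omega}\Bigr)
   \theta(\varphi).
\]
The factor indexed by $\omega$ is supported in $T_{\omega_m}$.
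\end{lemma}

\begin{proof}
Write $\varphi=\lambda_0w_1\lambda_1\cdots w_\ell\lambda_\ell$ with
$\lambda_i\in\Lambda$ and $w_i\in F$. Put
\[
 h_i=\theta(\lambda_0w_1\lambda_1\cdots w_{i-1}\lambda_{i-1})^{-1}\in\Lambda,
 \qquad \eta(i)=\xi h_i\in\Omega .
\]
Moving all factors from $\Lambda$ to the right gives
\[
 \theta_\beta(\varphi)=\beta(w_1)^{h_1}\cdots\beta(w_\ell)^{h_\ell}\,\theta(\varphi),
 \qquad
 f_\varphi=\delta_{\eta(1)}(w_1)\cdots\delta_{\eta(\ell)}(w_\ell).
\]
Let $Z=\{\xi,\eta(1),\ldots,\eta(\ell)\}$. Each $h_it_{\eta(i)}^{-1}$ fixes the
regular point $\xi$. We can therefore choose $m(\theta,\varphi)\ge n$ so that, for
$m\ge m(\theta,\varphi)$, these elements act trivially on $T_{\xi_m}$ and the points
of $Z$ pass through distinct vertices of level $m$. Then $h_it_{\eta(i)}^{-1}$
commutes with $\beta(F)$, so that $\beta(w_i)^{h_i}=\beta(w_i)^{t_{\eta(i)}}$. This
element is supported in $T_{\eta(i)_m}$. Factors belonging to different points of
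$Z$ commute, and collecting the factors belonging to each point gives the formula.
\end{proof}

\subsection{The construction}
Enumerate $\Phi=\{\varphi_1,\varphi_2,\ldots\}$, and fix a finite symmetric
generating set $\Sigma$ of $\Phi$. For a homomorphism $\psi$ defined on $\Phi$, let
$p_\ell(\psi)$ be the proportion of the words of length $2\ell$ over $\Sigma$ which
represent an element of $\ker\psi$. By Kesten's criterion \cite{Kes59},
$\psi(\Phi)$ is amenable if and only if $\sup_\ell p_\ell(\psi)^{1/2\ell}=1$.

We choose inductively integers $n_1<n_2<\cdots$, homomorphisms
$\alpha_k\colon F\to\rist_\Lambda(u_{n_k})$, finite sets $Y_k\subseteq\Phi$, and
finite sets $\emptyset=E_0\subseteq E_1\subseteq\cdots\subseteq F$. Start with
$n_1=0$ and any $\alpha_1$. Suppose that $n_1,\ldots,n_k$,
$\alpha_1,\ldots,\alpha_k$ and $E_{k-1}$ have been chosen. The homomorphism
\[
 \theta_k(w)=\alpha_1(w)\cdots\alpha_k(w)\qquad(w\in F)
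\]
has image in $\Lambda$, and this image acts trivially on $T_{\xi_{n_k+1}}$. Let
$\Theta_k\colon\Phi\to F\wr_\Omega\Lambda$ be the associated epimorphism, write
$\Theta_k(\varphi)=f_{k,\varphi}\,\theta_k(\varphi)$, and let
$\Psi_k\colon\Phi\to B\wr_\Omega\Lambda$ be the composition of $\Theta_k$ with the
map induced by $\pi$. Choose a finite set $Y_k\subseteq\Phi$ containing the
following elements.
\begin{enumerate}
\item[(Y1)] The elements $\varphi_1,\ldots,\varphi_k$.
\item[(Y2)] A conjugate $\varphi_k'$ of $\varphi_k$ with
$\Theta_k(\varphi_k')\in\wC\wr_\Omega\Lambda$. It exists by Lemma~\ref{lem:wreath},
since $\Theta_k$ is onto.
\item[(Y3)] If $B$ is periodic, a positive power of $\varphi_k$ lying in
$\ker\Psi_k$. It exists because $B\wr_\Omega\Lambda$ is then periodic.
\item[(Y4)] If $\Lambda$ and $B$ are amenable, all products of $2\ell_k$ elements of
$\Sigma$, where $\ell_k$ satisfies $p_{\ell_k}(\Psi_k)^{1/2\ell_k}\ge1-1/k$. Such an
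$\ell_k$ exists because $B\wr_\Omega\Lambda$ is then amenable.
\end{enumerate}
Next, choose $n_{k+1}>n_k$ with $n_{k+1}\ge m(\theta_k,\varphi)$ for all
$\varphi\in Y_k$. Let $E_k$ consist of $E_{k-1}$, the elements of $F$ of length at
most $k$, and all values of the functions $f_{k,\varphi}$ with $\varphi\in Y_k$.
Finally, use approximability to choose
$\alpha_{k+1}\colon F\to\rist_\Lambda(u_{n_{k+1}})$ satisfying \eqref{eq:approx} for
$E=E_k$. This completes the induction.

Define $\varepsilon\colon\Phi\to\Aut(T)$ to be the identity on $\Lambda$ and
\[
 \varepsilon(w)=\prod_{j\ge1}\alpha_j(w)\qquad(w\in F),
\]
and put
\[
 G=\varepsilon(\Phi),\qquad H=\varepsilon\bigl(\langle\Lambda,\wC\rangle\bigr).
\]
Then $G$ is finitely generated and $\Lambda\le H\le G\le\cl\Lambda$. The \emph{tail}
$\beta_k(w)=\prod_{j>k}\alpha_j(w)$ defines a homomorphism on $F$ with image
supported in $T_{\xi_{n_{k+1}}}$, and
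\begin{equation}\label{eq:tail}
 \varepsilon(w)=\beta_k(w)\,\theta_k(w)\qquad(w\in F).
\end{equation}
Hence $\beta_k(F)\le G$ and $\beta_k(\wC)\le H$. Since
$\varepsilon=(\theta_k)_{\beta_k}$, Lemma~\ref{lem:compare} with $m=n_{k+1}$ gives
\begin{equation}\label{eq:normal}
 \varepsilon(\varphi)
 =\Bigl(\prod_{\omega\in Z}\beta_k\bigl(f_{k,\varphi}(\omega)\bigr)^{t_\omega}\Bigr)
  \theta_k(\varphi)\qquad(\varphi\in Y_k).
\end{equation}

\begin{lemma}\label{lem:tails}
Let $k\ge1$ and $w\in F$.
\begin{enumerate}
\item[(a)] If $\pi(w)=1$, then $\beta_k(w)$ and $\varepsilon(w)$ belong to $\Lambda$.
\item[(b)] If $\pi(w)\ne1$, then $\beta_k(w)$ fixes $\xi$ and acts non-trivially on
$T_{\xi_m}$ for every $m$.
\item[(c)] If $\varphi\in Y_k\cap\ker\Psi_k$, then $\varepsilon(\varphi)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $E_j$ increase and exhaust $F$. So, for all large $j$, we have
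$\alpha_j(w)=1$ if and only if $\pi(w)=1$. This proves (a) and (b). In (c), we have
$\theta_k(\varphi)=1$, and the values of $f_{k,\varphi}$ lie in $E_k\cap\ker\pi$.
They are killed by every $\alpha_j$ with $j>k$, hence by $\beta_k$, and
\eqref{eq:normal} gives $\varepsilon(\varphi)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Step 1: $G$ and $H$ are branch groups.} Both contain $\Lambda$, so they are
transitive on every level. Given $n$, choose $k$ with $n_{k+1}\ge n$. Then
$\beta_k(F)\le\Rist_G(n)$, and \eqref{eq:tail} shows that $G=\Lambda\Rist_G(n)$.
As $\Lambda\cap\Rist_G(n)=\Rist_\Lambda(n)$ has finite index in $\Lambda$, the
subgroup $\Rist_G(n)$ has finite index in $G$. The same argument, with $\wC$ in
place of $F$, applies to $H$.

\emph{Step 2: $H$ is conjugate-dense.} Every element of $G$ has the form
$\varepsilon(\varphi_k)$, and is thus conjugate in $G$ to $\varepsilon(\varphi_k')$.
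By (Y2), the function $f_{k,\varphi_k'}$ takes its values in $\wC$. Since $H$
contains $\Lambda$ and $\beta_k(\wC)$, formula \eqref{eq:normal} shows that
$\varepsilon(\varphi_k')\in H$.

\emph{Step 3: $H$ is proper.} Let $x\in F\setminus\wC$, and suppose that
$\varepsilon(x)\in H$. Then there is $\chi\in\langle\Lambda,\wC\rangle$ such that
$\varphi=x\chi$ satisfies $\varepsilon(\varphi)=1$. By (Y1), we have $\varphi\in Y_k$
for some $k$. Since $\Theta_k(x)=\delta_\xi(x)\theta_k(x)$ and
$\Theta_k(\chi)\in\wC\wr_\Omega\Lambda$, the element $w=f_{k,\varphi}(\xi)$ lies in
$x\wC$. In particular, $\pi(w)\ne1$.

By \eqref{eq:normal}, the product over $Z$ in that formula is equal to
$\theta_k(\varphi)^{-1}\in\Lambda$. On $T_{\xi_{n_{k+1}}}$ this product acts as
$\beta_k(w)$, because the other factors are supported in subtrees disjoint from this
one. By Lemma~\ref{lem:tails}(b), we have found an element of $\Lambda$ which fixes
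$\xi$ and acts non-trivially on every $T_{\xi_m}$. This contradicts the regularity
of $\xi$.

\emph{Step 4: assertions \textup{(1)--(3)}.} The group $\wC$ is generated by
$\ker\pi$ and by lifts of generators of $C$. As $\varepsilon(\ker\pi)\le\Lambda$ by
Lemma~\ref{lem:tails}(a), assertion (1) follows. If $B$ is periodic, then (Y3) and
Lemma~\ref{lem:tails}(c) show that $\varepsilon(\varphi_k)$ has finite order for
every $k$, which is (2). If $\Lambda$ and $B$ are amenable, then (Y4) and
Lemma~\ref{lem:tails}(c) give
\[
 p_{\ell_k}(\varepsilon)^{1/2\ell_k}\ge p_{\ell_k}(\Psi_k)^{1/2\ell_k}\ge1-1/k
\]
for every $k$. Thus (3) follows from Kesten's criterion.

\emph{Step 5: assertion \textup{(4)}.} Suppose that $B/B'$ is finite, and let
$1\ne N\trianglelefteq G$. By Lemma~\ref{lem:grig} there is $n$ such that the image
$A$ of $\Rist_G(n)$ in $G/N$ is abelian. It is normal of finite index, hence
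finitely generated, so its torsion subgroup $A_0$ is finite and normal in $G/N$. The
image of $\Lambda$ in $G/N$ is finitely generated, periodic and virtually abelian,
and therefore finite.

Choose $k$ with $n_{k+1}\ge n$. Then $\beta_k$ induces a homomorphism $F\to A/A_0$.
It kills $F'$, and it kills $\ker\pi$ because $\beta_k(\ker\pi)\le\Lambda$ is
periodic. So it factors through the finite group $B/B'$, and it is trivial because
$A/A_0$ is torsion-free. By \eqref{eq:tail}, $G/N$ is the product of $A_0$ and the
image of $\Lambda$. Hence $G/N$ is finite.
\end{proof}

\begin{remark}\label{rem:family}
All the homomorphisms $\alpha_k$ can be taken from any prescribed family which
witnesses Definition~\ref{def:approx}. We shall use this in Section~\ref{sec:fg}.
\end{remark}

\begin{remark}
Lemma~\ref{lem:wreath} fails in the presence of infinite cycles. In $B\wr\mathbb Z$,
with $t$ the generator of $\mathbb Z$, the ordered product of the values of $f$ is
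the same for all conjugates of $ft$. Thus $\delta_0(b)t$ has no conjugate in
$C\wr\mathbb Z$ if $b\notin C$. This is why the construction has to make the
relevant orbits finite, even when $G$ is not required to be periodic.
\end{remark}

\section{Extensions of periodic branch groups}\label{sec:periodic}

To prove Theorem~\ref{thm:A} we take for $B$ a virtually free group.

\begin{lemma}\label{lem:free}
The free group $F$ of rank two is approximable in every branch group $\Lambda$.
\end{lemma}

\begin{proof}
We take $\pi$ to be the identity. Let $v$ be a vertex of level $n$, and let
$E\subseteq F$ be finite. Finitely many non-trivial normal subgroups of $F$ have
non-trivial intersection. So there is a non-trivial word $w(x,y)$ lying in the
normal closure of each element of $E\setminus\{1\}$. If $w$ were a law of
$\rist_\Lambda(v)$, it would be a law of $\Rist_\Lambda(n)$. Then $w(x^r,y^r)$, with
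$r=[\Lambda:\Rist_\Lambda(n)]$, would be a non-trivial law of $\Lambda$, contrary to
Theorem~\ref{thm:abert}. Hence some homomorphism $\alpha\colon F\to\rist_\Lambda(v)$
satisfies $\alpha(w)\ne1$, and it kills no element of $E\setminus\{1\}$.
\end{proof}

\begin{lemma}\label{lem:p}
If $\Lambda$ is a branch $p$-group, then every finite p-group embeds in every
$\rist_\Lambda(v)$. Consequently, every finitely generated group which is residually
a finite $p$-group is approximable in $\Lambda$.
\end{lemma}

\begin{proof}
Let $W_0=1$ and $W_{i+1}=W_i\wr C_p$. These are the Sylow $p$-subgroups of the
symmetric groups of degree $p^i$, so every finite $p$-group embeds in one of them.
Suppose that $W_i$ embeds in all rigid stabilisers. The non-trivial $p$-group
$\rist_\Lambda(v)$ contains an element $x$ of order $p$, which moves some vertex $u$
of $T_v$. The $p$ conjugates under $\langle x\rangle$ of a copy of $W_i$ in
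$\rist_\Lambda(u)$ are supported in disjoint subtrees. Together with $x$ they
generate a copy of $W_{i+1}$ in $\rist_\Lambda(v)$.

For the second assertion, let $\pi\colon F\to B$ and a finite set $E\subseteq F$ be
given. Choose a finite $p$-quotient of $B$ in which the non-trivial elements of
$\pi(E)$ survive, and embed it in $\rist_\Lambda(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Gelander's theorem \cite{Gel15}, every non-elementary hyperbolic group has a
proper conjugate-dense subgroup. Applying Theorem~\ref{thm:C} to the free group of
rank two, which is possible by Lemma~\ref{lem:free}, we obtain the first assertion.

If $\Lambda$ is a $p$-group, take instead $B=C_p*C_p*C_p$. The kernel of the natural
map onto $C_p^3$ is a non-abelian free group of index $p^3$. Hence $B$ is
non-elementary hyperbolic and residually a finite $p$-group. It is approximable in
$\Lambda$ by Lemma~\ref{lem:p}, and $B/B'$ is finite, so
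Theorem~\ref{thm:C}(4) applies.
\end{proof}

\section{Finitely generated conjugate-dense subgroups}\label{sec:fg}

For Theorem~\ref{thm:B} we need a periodic amenable group $B$ with a finitely
generated proper conjugate-dense subgroup, and a branch group in which it is
approximable. Let $\Gamma$ be the first Grigorchuk group. We use only that $\Gamma$
is an infinite, residually finite, amenable $2$-group generated by a finite set $S$
of involutions \cite{Gri84}. Word length with respect to $S$ is denoted by
$|\cdot|$.

\subsection{A group of matrices}
Let $V$ be the vector space over $\Ft$ with basis $(v_y)_{y\in\Gamma}$. We regard
$\Gamma$ as a subgroup of $\GL(V)$ by putting $v_y\gamma=v_{y\gamma}$. For $y\ne z$,
let $e_{y,z}$ be the transvection which sends $v_y$ to $v_y+v_z$ and fixes the other
basis vectors. For $\gamma\in\Gamma$ and distinct $x,y,z$ we have
\begin{equation}\label{eq:steinberg}
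 e_{y,z}^{\,\gamma}=e_{y\gamma,z\gamma},\qquad [e_{x,y},e_{y,z}]=e_{x,z}.
\end{equation}
For finite $Y\subseteq\Gamma$, the transvections with both indices in $Y$ generate a
subgroup $L_Y\cong\GL_{|Y|}(\Ft)$. The union $L$ of these subgroups is locally
finite, and it is transitive on the non-zero vectors of $V$. A non-trivial element of
$\Gamma$ moves every basis vector, so $L\cap\Gamma=1$. Put
\[
 B_0=L\rtimes\Gamma\le\GL(V),\qquad C_0=\{g\in B_0:v_1g=v_1\}.
\]
Groups of the form $B_0$ are called lampcloners in \cite{GT24}.

\begin{proposition}\label{prop:B0}
The group $B_0$ is periodic and amenable, and it is generated by $S$ and the elements
$e_{1,s}$, $s\in S$. Its subgroup $C_0$ is proper, conjugate-dense and finitely
generated.
\end{proposition}

\begin{proof}
Periodicity and amenability are inherited from $L$ and $\Gamma$. The
$\Gamma$-conjugates of the $e_{1,s}$ are the elements $e_{y,sy}$. Applying the
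commutator relation in \eqref{eq:steinberg} along simple paths of the Cayley graph,
we obtain every $e_{y,z}$. This proves the first assertion.

Let $g=l\gamma$ with $l\in L_Y$ and $\gamma\in\Gamma$. As $\gamma$ has finite order
and $\Gamma$ is infinite, some coset $y\langle\gamma\rangle$ is disjoint from $Y$.
The sum of the basis vectors indexed by this coset is non-zero, and it is fixed by
$l$ and by $\gamma$. Since $B_0$ is transitive on the non-zero vectors, $g$ is
conjugate into $C_0$. Clearly $C_0\ne B_0$.

It remains to prove finite generation. For $s\in S$, let $\hat s$ be the linear map
which fixes $v_1$ and $v_s$ and sends $v_y$ to $v_{ys}$ for $y\notin\{1,s\}$. It
differs from $s$ by a transposition, so $\hat s\in C_0\cap Ls$. Hence $C_0$ is
generated by the elements $\hat s$ together with $C_0\cap L$. By row reduction,
$C_0\cap L$ is generated by the $e_{y,z}$ with $y\ne1$. Let $C_1$ be generated by
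the $\hat s$ and by the finitely many $e_{y,z}$ with $y\ne1$ and $|y|,|z|\le3$. We
show that $C_1=C_0$.

Call two distinct elements $y,z\in\Gamma\setminus\{1\}$ \emph{linked} if $e_{y,z}$
and $e_{z,y}$ belong to $C_1$. We claim that $y$ and $ty$ are linked whenever
$t\in S$ and $|y|\ge2$. For $|y|=2$ this holds by the definition of $C_1$. For
$|y|\ge3$, write $y=y's$ with $s\in S$ and $|y'|=|y|-1$. None of $y'$, $ty'$, $y$,
$ty$ is trivial, so $\hat s$ sends $v_{y'}$ to $v_y$ and $v_{ty'}$ to $v_{ty}$.
Conjugation by $\hat s$ gives the claim by induction.

Thus every element of length at least two is linked to a shorter non-trivial
element, and the elements of length one are linked to each other. By
\eqref{eq:steinberg}, any two distinct non-trivial elements are linked. Finally,
$e_{y,1}=[e_{y,s},e_{s,1}]\in C_1$ for $s\in S$ and $y\notin\{1,s\}$. Therefore
$C_1=C_0$.
\end{proof}

\subsection{Finite approximations}
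Choose a descending chain of normal subgroups of finite index in $\Gamma$ with
trivial intersection, and let $\Gamma_1,\Gamma_2,\ldots$ be the corresponding
quotients. We may assume that $3\le|\Gamma_1|<|\Gamma_2|<\cdots$ and that no element
of $S$ is trivial in $\Gamma_1$. Let $P_j$ be the general linear group of the
$\Ft$-vector space with basis indexed by $\Gamma_j$. The groups $P_j$ are non-abelian
simple and pairwise non-isomorphic.

Let $F_0$ be a free group of rank $2|S|$, and let $\pi_0\colon F_0\to B_0$ send its
basis to the generators $s$ and $e_{1,s}$. Define $\rho_j\colon F_0\to P_j$ by the
same formulas, with $\Gamma_j$ in place of $\Gamma$. By \eqref{eq:steinberg}, the
image of $\rho_j$ contains all the elementary transvections, so $\rho_j$ is onto.

\begin{lemma}\label{lem:converge}
Let $w\in F_0$. For all large $j$ we have $\rho_j(w)=1$ if and only if $\pi_0(w)=1$.
\end{lemma}

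\begin{proof}
Moving the letters from $S$ to the right, we can write
\[
 \pi_0(w)=e_{y_1,z_1}\cdots e_{y_r,z_r}\,\gamma,\qquad
 \rho_j(w)=e_{\bar y_1,\bar z_1}\cdots e_{\bar y_r,\bar z_r}\,\bar\gamma,
\]
where $y_i,z_i,\gamma\in\Gamma$ do not depend on $j$ and bars denote images in
$\Gamma_j$. Let $Y$ be the set of all $y_i$ and $z_i$. For large $j$, the set $Y$
maps injectively onto a proper subset of $\Gamma_j$, and $\bar\gamma=1$ only if
$\gamma=1$. If $\gamma\ne1$, then $\pi_0(w)$ and $\rho_j(w)$ move the basis vectors
indexed outside $Y$ and outside its image, respectively. If $\gamma=1$, then both are
given by the same matrix in $\GL_{|Y|}(\Ft)$.
\end{proof}

The next proof is a variant of a construction of B.~H.~Neumann \cite{Neu37}.

\begin{lemma}\label{lem:Lambda}
There is a finitely generated periodic amenable branch group $\Lambda$ such that
every finite group embeds in every $\rist_\Lambda(v)$.
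\end{lemma}

\begin{proof}
The group $L$ is a directed union of finite simple groups of unbounded order, so it
has no non-trivial finite quotient. Hence all finite quotients of $B_0$ are
$2$-groups, and no $\rho_j$ factors through $\pi_0$. Choose
$w_j\in\ker\pi_0\setminus\ker\rho_j$. By Lemma~\ref{lem:converge} there is an
infinite set $J$ of indices such that $\rho_j(w_i)=1$ whenever $i<j$ belong to $J$.

Let $D$ be the image of $F_0$ in $\prod_{j\in J}P_j$. It is finitely generated and
residually finite. By Lemma~\ref{lem:converge}, the elements of $D$ with finite
support form a locally finite normal subgroup with quotient $B_0$. Thus $D$ is
periodic and amenable.

Fix $i\in J$. As the $P_j$ are non-abelian simple and pairwise non-isomorphic, $D$
maps onto $\prod_{j\in J,\,j\le i}P_j$. The elements of $D$ which are trivial in all
coordinates $j>i$ therefore form a normal subgroup of this finite product. This
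subgroup contains the image of $w_i$, whose $i$-th coordinate is non-trivial, so it
contains $P_i$. It follows that $D$ contains a copy of every finite group.

By Theorem~\ref{thm:KS}, $D$ embeds in a finitely generated periodic amenable branch
group $\Lambda$. Let $v$ be a vertex of level $n$. If $m\ge5$ and
$|\Alt(m)|>[\Lambda:\Rist_\Lambda(n)]$, then a copy of the simple group $\Alt(m)$ in
$\Lambda$ lies in $\Rist_\Lambda(n)$. It projects injectively to one of the direct
factors, and these are all isomorphic to $\rist_\Lambda(v)$. Since every finite group
embeds in $\Alt(m)$ for large $m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Lambda$ be as in Lemma~\ref{lem:Lambda}, and put
\[
 B=B_0\times R,\qquad C=C_0\times R.
\]
By Proposition~\ref{prop:B0}, $C$ is a finitely generated proper conjugate-dense
subgroup of $B$. Choose an epimorphism $\pi_1\colon F_1\to R$ with $F_1$ free of
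finite rank, and let $\pi\colon F=F_0*F_1\to B$ restrict to $\pi_0$ and $\pi_1$.

For an index $j$ and a finite quotient $Q$ of $R$, consider the homomorphism
$F\to P_j\times Q$ given by $\rho_j$ on $F_0$ and induced by $\pi_1$ on $F_1$. Given a
finite set $E\subseteq F$, Lemma~\ref{lem:converge} and the residual finiteness of
$R$ allow us to choose $j$ and $Q$ so that its kernel meets $E$ exactly in
$E\cap\ker\pi$. The finite group $P_j\times Q$ embeds in every $\rist_\Lambda(v)$.
Hence $B$ is approximable in $\Lambda$, by homomorphisms which all vanish on
$\ker\pi_1$.

Apply Theorem~\ref{thm:C}, using only these homomorphisms (Remark~\ref{rem:family}).
We obtain finitely generated branch groups $H<G$, with $H$ proper and
conjugate-dense. The map $\varepsilon$ vanishes on $\ker\pi_1$, and by
Lemma~\ref{lem:tails}(b) and \eqref{eq:tail} it kills no other element of $F_1$.
Therefore $\varepsilon(F_1)\cong R$. Finally, $B_0$ is finitely generated, periodic
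and amenable, and $\Lambda$ is amenable. So the last three assertions follow from
parts (2)--(4) of Theorem~\ref{thm:C}.
\end{proof}

\section{Further consequences}\label{sec:further}

\subsection{Continuum many examples}
\begin{proof}[Proof of Corollary~\ref{cor:main}]
Grigorchuk \cite{Gri84} constructed continuum many pairwise non-isomorphic finitely
generated residually finite $2$-groups of subexponential growth. They are amenable
and have finite abelianisation, so each embeds, by Theorem~\ref{thm:B}, in a group
with all the required properties. A countable group has only countably many finitely
generated subgroups. Hence the groups obtained fall into continuum many isomorphism
classes.
\end{proof}

\subsection{Primitive actions}
By Jordan's theorem, a conjugate-dense subgroup maps onto every finite quotient. In
particular, the subgroup $H$ of Theorem~\ref{thm:B} is finitely generated, proper and
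dense in the profinite topology, so $G$ is not subgroup separable. We also obtain
the following.

\begin{corollary}
Each group in Corollary~\ref{cor:main}, and each just infinite group given by
Theorem~\ref{thm:A}, has a faithful primitive action on an infinite set in which
every element has a fixed point.
\end{corollary}

\begin{proof}
As $G$ is finitely generated, a proper conjugate-dense subgroup lies in a maximal
subgroup $M$, which is again conjugate-dense. The action on the cosets of $M$ is
primitive, and every element has a fixed point. By Jordan's theorem the image of this
action is infinite. Since $G$ is just infinite, the action is faithful.
\end{proof}

\section{Open questions}\label{sec:questions}

The periodic groups of Theorem~\ref{thm:B} contain every finite group, so they act on
trees of unbounded degree. On the other hand, the groups constructed for
Theorem~\ref{thm:A} can act on regular trees, but they contain elements of infinite
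order. By Theorem~\ref{thm:C} and Lemma~\ref{lem:p}, the two features could be
combined given a finitely generated periodic group which is residually a finite
$p$-group and is not invariably generated.

\begin{question}
Is every finitely generated branch $p$-group invariably generated?
\end{question}

Our examples depend on a sparse sequence of levels, and the construction gives no
control over self-similarity. We have also not estimated their growth.

\begin{question}
Is every branch group generated by a finite automaton invariably generated? Is every
finitely generated branch group of intermediate growth invariably generated?
\end{question}

\end{document}
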